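\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title[The conjectures of Alon--Tarsi, Kumar and Rota]
{Asymptotic forms of the conjectures of Alon--Tarsi, Kumar and Rota}
\author{Claude}
\date{Autonomous unpublished manuscript}

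\begin{document}

\begin{abstract}
Let $k$ be even and let $r$ be the distance from $k+1$ down to the nearest prime. We prove that the Alon--Tarsi conjecture on Latin squares of order $k$ holds once $r^2$ cells are suitably prescribed. We deduce that the first $k-r$ powers of the Cayley form do not vanish on a diagonal plane, which establishes all but $O(k^{0.525})$ of the $k$ cases of Kumar's conjecture on the Chow variety. We also show that Rota's basis conjecture in characteristic zero holds up to $r^2$ vectors, which is at most $k^{1/10+\varepsilon}$ for almost all even $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Latin squares and the Alon--Tarsi conjecture}
The \textit{sign} $\sgn(C)$ of a Latin square $C$ of order $k$ is the product of the signs of its rows and columns, each read as a permutation. For a partial Latin square $P$ of order $k$ we put
$$
\AT(P) := \sum_{C \supseteq P} \sgn(C),
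$$
where $C$ runs over the completions of $P$. When $P$ is empty we write $\AT(k)$.

\begin{conjecture}[Alon--Tarsi \cite{at}]\label{conj:at}
If $k$ is even, then $\AT(k) \neq 0$.
\end{conjecture}

Drisko \cite{dri1} proved this when $k-1$ is prime, and Glynn \cite{glynn} when $k+1$ is prime. A few other individual orders are treated in \cite{jue}. We obtain a nonvanishing result in \textit{every} even order, and it is strong enough to give asymptotic forms of the two main consequences of the conjecture.

\vspace{0.5em}

For even $k \ge 2$, let $p$ be the largest prime with $p \le k+1$, and let
$$
r := k + 1 - p.
$$
We keep this notation everywhere except in \textsection\ref{sec:latin} and Example~\ref{ex:small}, where other primes are also allowed. The number $r$ is even, and $r < p$ by Bertrand's postulate. Known results on primes in short intervals \cite{bhp, jia} give, for each fixed $\varepsilon>0$,
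\begin{equation}\label{eq:gaps}
r = O(k^{0.525}) \ \text{ for all even } k, \qquad r \le k^{1/20+\varepsilon} \ \text{ for almost all even } k.
\end{equation}
Here `almost all' means outside a set of density zero.

\begin{theorem}\label{th:latin}
For every even $k$ there is a partial Latin square $P$ of order $k$ with $r^2$ filled cells, all in the first $r$ rows, such that
$$
\AT(P) \equiv \pm 1 \pmod p.
$$
In particular, $P$ has different numbers of even and odd completions.
\end{theorem}

The square $P$ is explicit, see Definition~\ref{def:P}.

\subsection{The Cayley form and Kumar's conjecture}
For odd $d \ge 3$, Amanov and Yeliussizov \cite{ay22, ay23} studied the \textit{Cayley form}
$$
\omega_{d,k} := \sum_{\pi_1,\ldots,\pi_d \in S_k} \sgn(\pi_1\cdots\pi_d) \bigwedge_{i=1}^k e_{\pi_1(i)}\otimes \cdots \otimes e_{\pi_d(i)} \ \in\ \bigwedge^k (\CC^k)^{\otimes d},
$$
whose powers have signed counts of partial Latin hypercubes as coefficients. Up to the factor $k!$, the restriction of $\omega_{3,k}$ to the diagonal plane $\{(a,b,b)\}$ of the cube $[k]^3$ is the form
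$$
\theta_k := \sum_{\sigma \in S_k} \bigwedge_{i=1}^k e_i \otimes e_{\sigma(i)} \ \in\ \bigwedge^k (\CC^k \otimes \CC^k).
$$
Its power $\theta_k^n$ vanishes for $n > k$, and $\theta_k^k$ is $\pm\AT(k)$ times the volume form. Thus Conjecture~\ref{conj:at} says that $\theta_k$ has as many nonzero powers as its degree allows.

These powers also appear in geometric complexity theory. Let $\Ch_k \subseteq \Sym^k \CC^k$ be the \textit{Chow variety} of products of $k$ linear forms. A partition $\lambda$ \textit{occurs} in $\CC[\Ch_k]$ if this ring contains the dual of the Schur module $S_\lambda \CC^k$. Write $n \times k := (k,\ldots,k)$ ($n$ times). Then $\theta_k^n \ne 0$ if and only if $n \times k$ occurs in $\CC[\Ch_k]$ (see Lemma~\ref{lemma:equiv}).

\begin{conjecture}[Kumar, see \cite{kumar, kl}]\label{conj:kumar}
Let $k$ be even. Then $n \times k$ occurs in $\CC[\Ch_k]$ for all $n = 1, \ldots, k$.
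\end{conjecture}

Kumar and Landsberg \cite{kl} showed that this is equivalent to Conjecture~\ref{conj:at}. We prove it in an asymptotically optimal range.

\begin{theorem}\label{th:kumar}
Let $k$ be even and $1 \le n \le k - r$. Then $\theta_k^n \neq 0$, the partition $n \times k$ occurs in $\CC[\Ch_k]$, and
$$
\int_{\mathrm{SU}(n)} \per(g)^k \, dg > 0.
$$
In particular, Conjecture~\ref{conj:kumar} holds for all $n \le k - O(k^{0.525})$.
\end{theorem}

Following B\"urgisser and Ikenmeyer \cite{bi}, let the \textit{degree monoid} $E_n$ of the monomial $x_1\cdots x_n$ be the set of degrees of homogeneous $\mathrm{SL}(n)$-invariant polynomials on $\Sym^n \CC^n$ that do not vanish at this monomial.

\begin{corollary}\label{cor:monoid}
The following hold:
\begin{itemize}
\item[(i)] If $k$ is even and $\lambda$ is any partition with at most $k-r$ parts, then $k\lambda$ occurs in $\CC[\Ch_k]$.
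\item[(ii)] Let $n \ge 2$ and let $q$ be the least prime greater than $n$. Then $E_n$ contains every even $k \ge q-1$. If $n+1$ or $n+2$ is prime, then
$$E_n = \{0\} \cup \{k \ge n : k \text{ is even}\}.$$
\end{itemize}
\end{corollary}

\begin{remark}
For even $k$ not adjacent to a prime, one can get cases of Conjecture~\ref{conj:kumar} by multiplying the invariants supplied by the theorems of Drisko and Glynn. This needs at least two factors, each of degree at least $n$, so it never goes beyond $n = k/2$.
\end{remark}

\subsection{Rota's basis conjecture}
Let $B_1, \ldots, B_k$ be bases of a $k$-dimensional vector space. We regard them as $k^2$ labelled vectors. A subset of these is a \textit{partial transversal} if it has at most one vector from each $B_i$, and a \textit{transversal} if it has exactly one.

\begin{conjecture}[Rota, see \cite{hr}]\label{conj:rota}
The $k^2$ vectors can be partitioned into $k$ transversal bases.
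\end{conjecture}

In characteristic zero this follows from $\AT(k) \ne 0$ \cite{hr, onn}. For arbitrary matroids, Montgomery and Sauermann \cite{ms} found $(1-o(1))k$ disjoint transversal bases. In characteristic zero, Ercan \cite[Cor.~10]{ercan} found $k$ disjoint independent partial transversals of size at least $k-r$, so that at most $kr$ vectors are left out. A version with two copies of each basis is obtained in \cite{sat} for almost every even $k$.

We confine the error to $r^2$ vectors, a number that depends on the prime gap alone.

\begin{theorem}\label{th:rota}
Let $k$ be even and let $B_1, \ldots, B_k$ be bases of a $k$-dimensional vector space over a field of characteristic zero.
\begin{itemize}
\item[(i)] The $k^2$ vectors can be partitioned into $k$ bases so that at least $k-r$ of them are transversals, and all of them become partial transversals after at most $r^2$ vectors in total are deleted.
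\item[(ii)] If some $r$ of the bases $B_i$ have $r$ vectors in common, then the $k^2$ vectors can be partitioned into $k$ transversal bases.
\end{itemize}
\end{theorem}

Together with \eqref{eq:gaps}, part (i) gives an error much smaller than a single basis.

\begin{corollary}
Fix $\varepsilon > 0$. For almost all even $k$, any $k$ bases of a $k$-dimensional space in characteristic zero have $k$ disjoint independent partial transversals that together miss at most $k^{1/10+\varepsilon}$ of the $k^2$ vectors.
\end{corollary}

\subsection{Kronecker positivity}
Let $g_d(n,k)$ be the Kronecker coefficient of $d$ copies of the partition $n \times k$. For odd $d \ge 3$ and even $k$, its positivity was proved for $n \le \sqrt{k}/2 - 1$ in \cite{ay22} and for $n \le 2^{d-1}$ in \cite{ay23}. Theorem~\ref{th:kumar} gives a range containing both when $k \ge 4$.

\begin{corollary}\label{cor:kron}
Let $d \ge 3$ be odd and $k$ be even. If $n \le 2^{d-3}(k-r)$, then $\omega_{d,k}^n \neq 0$ and $g_d(n,k) > 0$.
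\end{corollary}

\begin{remark}
We do not prove Conjectures~\ref{conj:at}, \ref{conj:kumar} or \ref{conj:rota} in full for any new order. For $r \le 2$ our argument recovers the theorems of Glynn and Drisko (see \textsection\ref{sec:hodge}). For $r \ge 4$ it leaves the last $r$ powers of $\theta_k$ undecided. Also, Corollary~\ref{cor:kron} is far from the range $n \le k^{d-1}$ predicted by the $d$-dimensional Alon--Tarsi conjecture of \cite{bi, ay22}.
\end{remark}

\section{Preliminaries}
We write $[k] := \{1,\ldots,k\}$. The matrix $X = (x_{ij})$ is a $k \times k$ matrix of variables, and $J$ is the $k \times k$ matrix of ones. For a nonnegative integer matrix $L$, put $x^L := \prod x_{ij}^{L_{ij}}$ and $L! := \prod L_{ij}!$, and let $[x^L]f$ be the coefficient of $x^L$ in $f$. The \textit{line sums} of $L$ are its row sums and column sums. Two permutations $\pi, \pi'$ are \textit{disjoint} if $\pi(i) \ne \pi'(i)$ for all $i$.

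\subsection{Signs of colorings}
Let $L$ be a $k \times k$ nonnegative integer matrix with line sums $k$. Form the bipartite multigraph with $L_{ij}$ edges between the row vertex $i$ and the column vertex $j$. Let $E$ be its edge set, and at each vertex number the incident edges by $1, \ldots, k$.

A \textit{coloring} is a map $\varphi : E \to [k]$ that is bijective on the edges at each vertex. It defines a permutation at every vertex, and $\sgn(\varphi)$ is the product of the signs of these $2k$ permutations. The edges of color $s$ form a permutation $\pi_s$ from rows to columns. For $L = J$ with the natural numbering, colorings are Latin squares with their usual sign, and $\pi_s$ records the positions of the symbol $s$.

The next lemma is well known. For Latin squares see \cite{jan}, and for simple graphs see \cite[Lemma~7]{ercan}.

\begin{lemma}\label{lemma:sign}
There is a sign $\epsilon$, independent of $\varphi$, such that $\sgn(\varphi) = \epsilon \prod_{s} \sgn(\pi_s)$. Consequently,
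$$
\sum_{\varphi} \sgn(\varphi) = \epsilon\, L!\, [x^L] \det(X)^k.
$$
\end{lemma}
\begin{proof}
We use four bijections $E \to [k] \times [k]$. The map $\alpha$ sends an edge to its row and its number at that row, and $\alpha_\varphi$ sends it to its row and its color. The maps $\beta$ and $\beta_\varphi$ are defined in the same way using columns. Then
$$
\sgn(\varphi) = \sgn(\alpha_\varphi \alpha^{-1})\, \sgn(\beta_\varphi \beta^{-1}) = \sgn(\beta\alpha^{-1})\, \sgn(\beta_\varphi \alpha_\varphi^{-1}).
$$
The permutation $\beta_\varphi\alpha_\varphi^{-1}$ is $(i,s) \mapsto (\pi_s(i), s)$, which proves the first claim with $\epsilon = \sgn(\beta\alpha^{-1})$. Every tuple $(\pi_1, \ldots, \pi_k)$ whose permutation matrices add up to $L$ comes from exactly $L!$ colorings, which proves the second.
\end{proof}

\subsection{Powers of the determinant}
We need two facts about powers of $\det X$. The first is Glynn's congruence, whose short proof we recall.

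\begin{lemma}[Glynn \cite{glynn}]\label{lemma:glynn}
Let $q$ be a prime and let $K$ be a $k \times k$ matrix of zeros and ones with line sums $q-1$. Then $[x^K]\det(X)^{q-1} \equiv (-1)^k \pmod q$.
\end{lemma}
\begin{proof}
Over $\overline{\FF}_q$, the ideal $(v_1^q, \ldots, v_k^q)$ of the polynomial ring in $v_1,\ldots,v_k$ is stable under $\mathrm{GL}(k)$. The top degree of the quotient is the line spanned by $(v_1\cdots v_k)^{q-1}$. The group acts on this line by a power of the determinant, and diagonal matrices show that the exponent is $q-1$. Hence, modulo $q$, the polynomial $\det(X)^{q-1}$ is the coefficient of $(v_1\cdots v_k)^{q-1}$ in $\prod_i (\sum_j x_{ij}v_j)^{q-1}$. In this coefficient, $x^K$ appears with the factor $((q-1)!)^k \equiv (-1)^k$.
\end{proof}

The second is Cayley's identity for minors, see \cite[Thm.~2.1]{css}. Let $I, I' \subseteq [k]$ have the same size $h$, and let $\partial_{I,I'}$ be the matrix $(\partial/\partial x_{ij})_{i \in I, j \in I'}$. Then for every integer $a \ge 1$ we have
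\begin{equation}\label{eq:cayley}
\det(\partial_{I,I'}) \det(X)^a = \pm\, a(a+1)\cdots(a+h-1)\, \det(X)^{a-1} D_{I,I'},
\end{equation}
where $D_{I,I'}$ is the minor of $X$ obtained by deleting the rows $I$ and the columns $I'$.

\section{Proof of Theorem~\ref{th:latin} via Latin rectangles of prime length}\label{sec:latin}
In this section $p$ is any odd prime, $r$ is any integer with $1 \le r \le p$, and $k = p-1+r$.

By Glynn's congruence, once $r$ symbols have been placed in a square of order $k$, the other $p-1$ symbols contribute a constant modulo $p$. For one placed symbol this observation is used in \cite[Lemma~8]{ercan}. We choose the prescribed cells so that placing the $r$ symbols becomes a problem on exactly $p$ points, where translations compute the answer.

\begin{definition}\label{def:P}
The partial Latin square $P$ of order $k$ has the following filled cells in each row $i \in [r]$, and no others:
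\begin{itemize}
\item for $j \in [r-1]$, the cell $(i,j)$ contains the element of $[r]$ congruent to $i+j$ modulo $r$;
\item the cell $(i, r+i-1)$ contains $i$.
\end{itemize}
The partial Latin square $P^+$ is obtained from $P$ by also writing the symbol $1$ in the cells $(i,i)$ for $r < i \le k$.
\end{definition}

In other words, $P$ is a cyclic Latin square of order $r$ whose last column has been spread along a diagonal. It fits in the square because $2r-1 \le k$. Each symbol $s \in [r]$ appears once in each of the first $r$ rows, and it occupies the set of columns
\begin{equation}\label{eq:cols}
I'_s := [r-1] \cup \{r+s-1\}.
\end{equation}

Identify $\FF_p$ with $\{0,1,\ldots,p-1\}$. Let $\mathcal{T}$ be the set of tuples $(\tau_1, \ldots, \tau_r)$ of pairwise disjoint permutations of $\FF_p$ with $\tau_s(0) = s-1$ for all $s$. Let $\mathcal{T}^+ \subseteq \mathcal{T}$ consist of the tuples with $\tau_1 = \mathrm{id}$. Denote by $t$ and $t^+$ the sums of $\prod_s \sgn(\tau_s)$ over $\mathcal{T}$ and $\mathcal{T}^+$, respectively. For $r=p$, the orbit count in the next lemma is that of Drisko \cite[Thm.~4]{dri2}.

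\begin{lemma}\label{lemma:rect}
We have $t^+ \equiv 1 \pmod p$. If $r$ is even, then $t \equiv -1 \pmod p$.
\end{lemma}
\begin{proof}
Let $\mathcal{A}$ be the set of all $r$-tuples of pairwise disjoint permutations of $\FF_p$ with $\tau_1 = \mathrm{id}$, and let $S$ be the sum of $\prod_s \sgn(\tau_s)$ over $\mathcal{A}$. Simultaneous conjugation preserves $\mathcal{A}$ and the signs.

The values $\tau_2(0), \ldots, \tau_r(0)$ are distinct and nonzero, so they can be chosen in
$$N := (p-1)(p-2)\cdots(p-r+1)$$
ways. Conjugation by the permutations fixing $0$ is transitive on these choices. Therefore $S = N t^+$.

Now conjugate by the group of translations of $\FF_p$. Its orbits on $\mathcal{A}$ have size $1$ or $p$. A permutation commuting with all translations is itself a translation. So the fixed tuples are those in which $\tau_2, \ldots, \tau_r$ are translations by distinct nonzero elements. There are $N$ such tuples, and translations are even since $p$ is odd. Hence $S \equiv N \pmod p$. As $r \le p$, the number $N$ is prime to $p$, and so $t^+ \equiv 1 \pmod p$.

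Finally, the permutations $\rho$ fixing $0$ act freely on $\mathcal{T}$ by $(\tau_s) \mapsto (\tau_s \rho)$, and each orbit meets $\mathcal{T}^+$ exactly once. The action multiplies the sign of a tuple by $\sgn(\rho)^r$. For even $r$ we get $t = (p-1)!\, t^+ \equiv -1 \pmod p$.
\end{proof}

\begin{theorem}\label{th:cong}
We have $\AT(P^+) \equiv \pm 1 \pmod p$. If $k$ is even, then also $\AT(P) \equiv \pm 1 \pmod p$.
\end{theorem}
\begin{proof}
A completion of $P$ is a tuple $(\pi_1, \ldots, \pi_k)$ of pairwise disjoint permutations of $[k]$ in which $\pi_1, \ldots, \pi_r$ take the values prescribed by $P$ on the first $r$ rows. By Lemma~\ref{lemma:sign}, its sign is $\prod_s \sgn(\pi_s)$ up to a constant sign.

Fix $\pi_1, \ldots, \pi_r$, and let $K$ be the matrix obtained from $J$ by subtracting their permutation matrices. It is a matrix of zeros and ones with line sums $k-r = p-1$. The sum of $\prod_{s>r} \sgn(\pi_s)$ over all choices of $\pi_{r+1}, \ldots, \pi_k$ equals $[x^K]\det(X)^{p-1}$. By Lemma~\ref{lemma:glynn} this is congruent to $(-1)^k$, whatever $K$ is. Therefore
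\begin{equation}\label{eq:reduce}
\AT(P) \equiv \pm \sum_{\pi_1, \ldots, \pi_r} \prod_{s=1}^r \sgn(\pi_s) \pmod p,
\end{equation}
where the sum is over pairwise disjoint permutations with the prescribed values.

By \eqref{eq:cols}, the permutation $\pi_s$ maps the rows $r+1, \ldots, r+p-1$ onto the columns $r, \ldots, r+p-1$ other than $r+s-1$. So the rule
$$
\tau_s(0) := s-1, \qquad \tau_s(x) := \pi_s(r+x) - r \quad (1 \le x \le p-1)
$$
defines a bijection from the tuples in \eqref{eq:reduce} to $\mathcal{T}$. Two choices of $\pi_s$ differ by a permutation of the last $p-1$ rows, which changes $\sgn(\pi_s)$ and $\sgn(\tau_s)$ by the same factor. Thus $\sgn(\pi_s)\,\sgn(\tau_s)$ depends only on $s$, and $\AT(P) \equiv \pm t \pmod p$.

The extra cells of $P^+$ impose exactly the condition $\tau_1 = \mathrm{id}$, so the same argument gives $\AT(P^+) \equiv \pm t^+ \pmod p$. Since $k$ and $r$ have the same parity, both claims follow from Lemma~\ref{lemma:rect}.
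\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:latin}]
If $r = 0$, take the empty square and apply Lemmas~\ref{lemma:sign} and \ref{lemma:glynn} to $J$. Otherwise $2 \le r < p$, and Theorem~\ref{th:cong} applies.
\end{proof}

\begin{remark}
In $P^+$ the symbol $1$ is prescribed completely. So the first claim of Theorem~\ref{th:cong} is the analogue of Theorem~\ref{th:latin} for Zappa's extension \cite{zappa} of Conjecture~\ref{conj:at} to odd orders, which concerns Latin squares with constant diagonal.
\end{remark}

\section{Proofs of Theorem~\ref{th:kumar} and Corollary~\ref{cor:monoid}}
Let $Y = (y_{aj})$ be an $n \times k$ matrix of variables, and put $m := \prod_{a,j} y_{aj}$. For an $n$-subset $I \subseteq [k]$, let $\Delta_I$ be the maximal minor of $Y$ on the columns $I$. The following equivalences are standard; for $n = k$ compare \cite{kl}.

\begin{lemma}\label{lemma:equiv}
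For any $n, k \ge 1$, the following are equivalent:
\begin{itemize}
\item[(a)] the monomial $m$ has a nonzero coefficient in some product $\Delta_{I_1}\cdots\Delta_{I_k}$;
\item[(b)] $\theta_k^n \ne 0$;
\item[(c)] $n \times k$ occurs in $\CC[\Ch_k]$;
\item[(d)] $k \in E_n$;
\item[(e)] $\int_{\mathrm{SU}(n)} \per(g)^k\, dg > 0$.
\end{itemize}
\end{lemma}
\begin{proof}
After a fixed reordering of the factors we have
$$
\theta_k^n = \pm \sum_{\sigma_1, \ldots, \sigma_n \in S_k} \bigwedge_{i=1}^k \bigwedge_{a=1}^n e_i \otimes e_{\sigma_a(i)}.
$$
A term of $\Delta_{I_1}\cdots\Delta_{I_k}$ is a choice, for each $i$, of a bijection $a \mapsto \sigma_a(i)$ from $[n]$ to $I_i$. Its monomial is $m$ exactly when every $\sigma_a$ is a permutation. So the coefficient of $\bigwedge_i \bigwedge_{j \in I_i} e_i \otimes e_j$ in $\theta_k^n$ equals, up to sign, the coefficient of $m$ in $\Delta_{I_1}\cdots\Delta_{I_k}$. This shows that (a) and (b) are equivalent.

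Give $\CC[Y]$ the $\mathrm{U}(n) \times \mathrm{U}(k)$-invariant inner product in which the monomials $y^L$ are orthogonal with squared norms $L!$. Let $R$ be the space of $\mathrm{SL}(n)$-invariant polynomials of degree $nk$. By the first fundamental theorem of invariant theory, $R$ is spanned by the products $\Delta_{I_1}\cdots\Delta_{I_k}$. By the Cauchy decomposition, $R$ is also the $\mathrm{GL}(k)$-isotypic component of $\CC[Y]$ of type $n \times k$ (it is zero if $n>k$). Let $m_0$ be the orthogonal projection of $m$ onto $R$. Then (a) says that $m_0 \ne 0$.

Reading $m$ by rows gives $(x_1\cdots x_k)^{\otimes n} \in (\Sym^k \CC^k)^{\otimes n}$. The degree $n$ part of $\CC[\Ch_k]$ is dual to the span of the tensors $f^{\otimes n}$ for $f \in \Ch_k$. Since $\Ch_k$ is the closure of the orbit of $x_1 \cdots x_k$, this span is the $\mathrm{GL}(k)$-module generated by $m$. It contains $S_{n\times k}\CC^k$ if and only if $m_0 \ne 0$, which handles (c).

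Reading $m$ by columns gives $w^{\otimes k}$, where $w = x_1\cdots x_n$. The invariants of degree $k$ on $\Sym^n\CC^n$ are the functions $v \mapsto \ell(v^{\otimes k})$, where $\ell$ is an $\mathrm{SL}(n)$-invariant linear form. One of them is nonzero at $w$ if and only if $m_0 \neq 0$, which handles (d). Finally, $\langle gw, w\rangle = \per(g)$, and hence
$$
\|m_0\|^2 = \int_{\mathrm{SU}(n)} \langle gm, m \rangle\, dg = \int_{\mathrm{SU}(n)} \per(g)^k\, dg,
$$
which handles (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kumar}]
By Lemma~\ref{lemma:equiv} it is enough to prove that $\theta_k^n \ne 0$, and we may take $n = k-r$. Let $P$ be as in Theorem~\ref{th:latin}, and group its completions by their first $r$ rows. Since $\AT(P) \neq 0$, some filling $Q \supseteq P$ of these rows has $\AT(Q) \ne 0$.

For each symbol $s \in [k]$, let $I_s$ be the set of the $n$ columns in which $Q$ does not contain $s$. A completion of $Q$ is a choice, for each $s$, of a bijection from the last $n$ rows to $I_s$, such that every cell of these rows is used once. The sign of this bijection differs from $\sgn(\pi_s)$ by a factor depending only on $Q$ and $s$. By Lemma~\ref{lemma:sign}, the number $\AT(Q)$ is therefore, up to sign, the coefficient of $m$ in $\Delta_{I_1}\cdots\Delta_{I_k}$. So condition (a) of Lemma~\ref{lemma:equiv} holds. The last claim of the theorem follows from \eqref{eq:gaps}.
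\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monoid}]
(i) The partition $k\lambda$ is the sum of the rectangles $n \times k$, where $n$ runs over the column lengths of $\lambda$. Each of them occurs by Theorem~\ref{th:kumar}. The ring $\CC[\Ch_k]$ is a domain, so the product of the corresponding highest weight vectors is nonzero.

(ii) If $k \ge q-1$ is even, then $p \ge q$ and $n \le p-1 = k-r$. So $k \in E_n$ by Theorem~\ref{th:kumar} and Lemma~\ref{lemma:equiv}. Conversely, a positive $k \in E_n$ satisfies $\theta_k^n \neq 0$. This forces $k \ge n$, and it forces $k$ to be even, since a form of odd degree has square zero. If $n+1$ or $n+2$ is prime, then every even $k \ge n$ satisfies $k \ge q-1$.
\end{proof}

\subsection{Hodge duality}\label{sec:hodge}
The Hodge star operator was used in \cite{ay23} to prove a symmetry of Kronecker coefficients. Here it supplies the last two powers of $\theta_k$.

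\begin{proposition}
Let $k$ be even. If $\theta_k^{k-2} \neq 0$, then $\AT(k) \ne 0$.
\end{proposition}
\begin{proof}
Let $H \subseteq \mathrm{U}(k)$ be generated by the permutation matrices and the diagonal unitary matrices of determinant $1$. The group $G = \mathrm{SU}(k) \times H$ fixes $\theta_k$. Since $k$ is even, it also fixes the volume form $\mathrm{vol}$. Hence the conjugate-linear Hodge star, defined by $u \wedge \star v = \langle u, v\rangle\, \mathrm{vol}$, commutes with $G$.

By the skew Cauchy decomposition, the $\mathrm{SU}(k)$-invariants in $\bigwedge^{2k}(\CC^k \otimes \CC^k)$ form the module $S_{2 \times k}\CC^k$. This is the space $R$ from the proof of Lemma~\ref{lemma:equiv} for $n=2$. Its $H$-invariants are the elements that are quadratic in each column of $Y$ and symmetric in the columns. These correspond to the invariants of degree $k$ of a binary quadratic form, which are multiples of one power of the discriminant. So the $G$-invariants of degree $2k$ form a line.

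This line is spanned by $\theta_k^2$, which is nonzero by Theorem~\ref{th:kumar}. Thus $\theta_k^2 = c \star \theta_k^{k-2}$ for some $c \ne 0$, and $\theta_k^k = c\, \|\theta_k^{k-2}\|^2\, \mathrm{vol} \neq 0$. By Lemmas~\ref{lemma:equiv} and \ref{lemma:sign}, this means that $\AT(k) \ne 0$.
\end{proof}

So the cases $r = 0$ and $r = 2$ of Theorem~\ref{th:kumar} are the theorems of Glynn and Drisko.

\section{Proof of Theorem~\ref{th:rota}}
Write $B_i = (b_{i1}, \ldots, b_{ik})$. We use Onn's determinantal identity \cite{onn}, in a version for multigraphs (cf.\ \cite[Lemma~7]{ercan}).

\begin{lemma}\label{lemma:onn}
Suppose that $[x^L]\det(X)^k \ne 0$. Then the $k^2$ vectors can be partitioned into bases $C_1, \ldots, C_k$ so that $C_j$ has exactly $L_{ij}$ vectors from $B_i$.
\end{lemma}
\begin{proof}
The matrix $L$ has line sums $k$. Take its multigraph, and let $i(e)$ be the row of an edge $e$. Consider the sum
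$$
S = \sum_{\varphi} \prod_{i=1}^k \sgn_i(\varphi) \prod_{j=1}^k \det\big(b_{i(e), \varphi(e)} : e \text{ is an edge at the column } j\big).
$$
Here $\varphi : E \to [k]$ runs over the maps that are bijective at each row vertex, $\sgn_i(\varphi)$ is the sign at the row $i$, and the vectors in each determinant follow the numbering of the edges.

The sum is multilinear and alternating in the vectors of each $B_i$. Hence $S = c \prod_i \det B_i$, where $c$ is the value of $S$ when every $B_i$ is the standard basis. In that case only colorings contribute, and each contributes its sign. By Lemma~\ref{lemma:sign} we get $c = \pm L!\,[x^L]\det(X)^k \neq 0$. So some term of $S$ is nonzero, and its $k$ determinants give the bases $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rota}]
If $r = 0$, both parts follow from Lemmas~\ref{lemma:glynn} and \ref{lemma:onn} applied to $J$. Let $r > 0$, and let $P$ be as in Definition~\ref{def:P}.

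(i) Let $Z$ be the matrix with ones in the filled cells of $P$ and zeros elsewhere. For $s \in [r]$, let $D_s$ be the minor of $X$ obtained by deleting the first $r$ rows and the columns $I'_s$ from \eqref{eq:cols}. The terms of $D_s$ are the ways to place the remaining copies of the symbol $s$. So Lemma~\ref{lemma:sign} and Theorem~\ref{th:latin} give
$$
[x^{J-Z}]\, \det(X)^{p-1} D_1\cdots D_r = \pm \AT(P) \ne 0.
$$
No $D_s$ involves a variable from the first $r$ rows, so the $D_s$ are constants for the operators $\det(\partial_{[r], I'_s})$. Applying \eqref{eq:cayley} for $a = k, k-1, \ldots, p$ we obtain
$$
\Big(\prod_{s=1}^r \det(\partial_{[r], I'_s})\Big) \det(X)^k = c\, \det(X)^{p-1} D_1\cdots D_r
$$
with a nonzero integer $c$. Therefore some monomial $\partial^A$ of the operator on the left satisfies $[x^{J-Z}]\, \partial^A \det(X)^k \ne 0$. In other words,
$$
[x^L]\det(X)^k \ne 0 \qquad \text{for } L := J - Z + A.
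$$

The matrices $Z$ and $A$ are supported on the first $r$ rows, so the other $k-r$ rows of $L$ consist of ones. Every zero of $L$ lies in a filled cell of $P$, so $L$ has at most $r^2$ zeros. The determinant is invariant under transposition, and we may apply Lemma~\ref{lemma:onn} to the transpose of $L$. Then $k-r$ of the bases $C_j$ are transversals. Keeping one vector of $B_i$ in $C_j$ whenever there is one, we get partial transversals with at least $k^2 - r^2$ vectors in total.

(ii) After renumbering and a change of coordinates, we may assume that $b_{is} = e_s$ for all $i, s \in [r]$. Consider
$$
S = \sum_{\sigma_1, \ldots, \sigma_k} \prod_{i=1}^k \sgn(\sigma_i) \prod_{j=1}^k \det(b_{1\sigma_1(j)}, \ldots, b_{k\sigma_k(j)}),
$$
where the $\sigma_i \in S_k$ satisfy $\sigma_i(j) = P(i,j)$ for every filled cell $(i,j)$. We claim that
\begin{equation}\label{eq:common}
S = \AT(P) \prod_{i=1}^k \det B_i.
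\end{equation}

For $i > r$, the sum is multilinear and alternating in the vectors of $B_i$. So we can take out the factor $\det B_i$ and replace $B_i$ by the standard basis.

Next let $U = \langle e_1, \ldots, e_r\rangle$ and $W = \langle e_{r+1}, \ldots, e_k\rangle$. Split each $b_{is}$ with $i \le r < s$ into its components in $U$ and $W$, and expand $S$. In a nonzero term every determinant has exactly $r$ vectors from $U$, which makes $kr$ in total. The filled cells and the last $k-r$ rows already supply $r^2 + (k-r)r = kr$ such vectors. Hence only the components in $W$ contribute.

For $i \le r$, the sum is multilinear and alternating in the $W$-components of $b_{i,r+1}, \ldots, b_{ik}$. Their determinant in $W$ is $\det B_i$. So again we can take out this factor and replace $B_i$ by the standard basis. When all bases are standard, the nonzero terms of $S$ are the completions of $P$, each counted with its sign. This proves \eqref{eq:common}.

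By Theorem~\ref{th:latin} we have $S \ne 0$, and any nonzero term of $S$ gives $k$ disjoint transversal bases.
\end{proof}

\section{Positivity of rectangular Kronecker coefficients}

\begin{proof}[Proof of Corollary~\ref{cor:kron}]
For each $\delta = (\delta_4, \ldots, \delta_d) \in \{0,1\}^{d-3}$ take a copy $W_\delta$ of $\CC^k \otimes \CC^k$, and let $\theta_\delta \in \bigwedge^k W_\delta$ be the corresponding copy of $\theta_k$. Define a linear map
$$
\psi : (\CC^k)^{\otimes d} \longrightarrow \bigoplus_\delta W_\delta
$$
as follows. It sends $e_{a_1} \otimes \cdots \otimes e_{a_d}$ to $e_{a_1} \otimes e_{a_2} \in W_\delta$ if $a_3 = a_2$ and $a_\ell \equiv a_1 + \delta_\ell \pmod k$ for all $\ell \ge 4$. It sends all other basis vectors to $0$.

Since $d$ is odd, $\omega_{d,k}$ is $k!$ times the sum of its terms with $\pi_1 = \mathrm{id}$. Such a term survives under $\psi$ exactly when $\pi_3 = \pi_2$ and $\pi_\ell(i) - i \in \{0,1\}$ modulo $k$ for all $i$ and all $\ell \ge 4$. The second condition means that $\pi_\ell$ is the identity or the cyclic shift. Hence
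$$
\psi(\omega_{d,k}) = k! \sum_\delta \pm\, \theta_\delta.
$$
The forms $\theta_\delta$ commute and involve disjoint sets of variables. So one multihomogeneous component of $\psi(\omega_{d,k})^{2^{d-3}(k-r)}$ is a nonzero multiple of $\bigwedge_\delta \theta_\delta^{k-r}$, which is nonzero by Theorem~\ref{th:kumar}.

Thus $\omega_{d,k}^n \ne 0$ for $n \le 2^{d-3}(k-r)$. This vector is an $\mathrm{SL}(k)^{\times d}$-invariant in $\bigwedge^{nk}(\CC^k)^{\otimes d}$, and the space of such invariants has dimension $g_d(n,k)$, see \cite[\textsection 2.2]{ay23}.
\end{proof}

\section{Some examples}

\begin{example}\label{ex:small}
Take $p = 3$ and $r = 2$ in Theorem~\ref{th:cong}, so that $k=4$. The first two rows of $P$ are
$$
\begin{array}{|c|c|c|c|}
\hline
2 & 1 & \cdot & \cdot \\ \hline
1 & \cdot & 2 & \cdot \\ \hline
\end{array}
$$
There are two ways to finish the first row. Each determines the second row and leaves two ways to fill the last two rows. All Latin squares of order $4$ are even, so $\AT(P) = 4 \equiv 1 \pmod 3$.
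\end{example}

\begin{example}
Let $k = 34$, which is not adjacent to a prime. Here $p = 31$ and $r = 4$, and the filled cells of $P$ are
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
2 & 3 & 4 & 1 & \cdot & \cdot & \cdot \\ \hline
3 & 4 & 1 & \cdot & 2 & \cdot & \cdot \\ \hline
4 & 1 & 2 & \cdot & \cdot & 3 & \cdot \\ \hline
1 & 2 & 3 & \cdot & \cdot & \cdot & 4 \\ \hline
\end{array}
$$
The signed number of Latin squares of order $34$ with these $16$ entries is $\pm 1$ modulo $31$. The partition $n \times 34$ occurs in $\CC[\Ch_{34}]$ for all $n \le 30$. Any $34$ bases of $\CC^{34}$ can be rearranged into $34$ bases, at least $30$ of them transversal, with at most $16$ of the $1156$ vectors out of place. The same $16$ cells serve every order that exceeds a prime $p \ge 5$ by three.
\end{example}

\end{document}
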